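\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Positive characters of mean one]
{Positive characters of mean one and sums of squares\\ on compact connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Serre has asked whether every non-negative virtual character of mean one of a compact connected Lie group has the form $\varphi\overline\varphi$ with $\varphi$ irreducible, and has proved this for tori and for $\SU(2)$. We answer the question affirmatively, in every type and rank, for two classes of virtual characters: sums of Hermitian squares of polynomial class functions, and those having a factorization of Fej\'er--Riesz type on a maximal torus. The squares may be any in number and may have arbitrary complex coefficients. We also show that a positive answer for a group $G$ implies a positive answer for $G\times\SU(2)$. The proofs combine a classification of the sparsest multiples of the Weyl denominator with an integrality argument along paths in the Dynkin diagram. Without a sum of squares hypothesis the general question remains open.
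\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Burnside's theorem on zeros of characters and Jordan's theorem on permutations without fixed points have a common generalization, due to Zhmud \cite{Zh}. A virtual character $f$ of a compact group is called an {\em $S$-character} if it is real, non-negative, and of mean one. For a finite group every $S$-character other than $1$ has a zero. Finite groups have many $S$-characters, and these can behave in unexpected ways \cite{BJM}. For connected groups, on the other hand, one knows only the obvious examples. This led Serre to the following question, raised for simply connected groups in \cite{Se04} and in general in \cite[Probl\`eme 4.5]{Se25}.

\smallskip
\noindent{\em Let $f$ be an $S$-character of a compact connected Lie group $G$. Is $f=\varphi\overline\varphi$ for an irreducible character $\varphi$ of a finite connected cover of $G$?}
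\smallskip

A positive answer would imply that every $S$-character $f\ne1$ of $G$ vanishes at an element of finite order, which is the connected case of \cite[Probl\`eme 4.4]{Se25}.

The earlier work closest to ours lies in two areas:
\begin{itemize}
\item[(i)] Serre's positive answer for tori and for $\SU(2)$ \cite[Propositions 4.6 and 4.7]{Se25}. These are the only cases that we know to be in the literature.
\item[(ii)] The factorization of non-negative trigonometric polynomials. In one variable such a polynomial is a Hermitian square, by the theorem of Fej\'er and Riesz \cite{Fe}. In several variables a strictly positive one is a sum of Hermitian squares \cite{Dr}, but the squares may have to be of higher degree than their sum \cite{Ru}.
\end{itemize}

A natural way to look for new $S$-characters is to form a sum $\sum_j|g_j|^2$ in which the $g_j$ are not virtual characters, but the denominators disappear in the sum. Positivity is then free and the mean is easy to control. For example, $\frac12(|\chi|^2+|\chi'|^2)$ would be an $S$-character if $\chi$ and $\chi'$ were irreducible with $|\chi|^2\equiv|\chi'|^2$ modulo $2$. We show that no construction of this kind produces anything new.

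Two ingredients make the argument work in all types.
\smallskip
\newline
(i) A non-zero multiple of the Weyl denominator has at least $|W|$ terms, one for each Weyl chamber. Up to a monomial factor, the Weyl numerators are the only multiples with no other terms.
\smallskip
\newline
(ii) The coefficients of a sum of squares of mean one define a probability distribution on highest weights. Certain Fourier coefficients, indexed by paths in the Dynkin diagram, are probabilities of events for this distribution. Since they are integers, the events are either certain or impossible.
\smallskip

There are three main results:
\begin{itemize}
\item[1)] Thm.~\ref{classThm}: An $S$-character which is a sum of Hermitian squares of complex linear combinations of characters is of the form $\varphi\overline\varphi$.
\item[2)] Thm.~\ref{torusThm}: The same holds for an $S$-character whose restriction to a maximal torus is a sum of Hermitian squares of arbitrary trigonometric polynomials, provided that the Newton polytope of each square lies in that of the sum.
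\item[3)] Thm.~\ref{productThm}: If Serre's question has a positive answer for $G$, it has one for $G\times\SU(2)$. It has a positive answer for every group whose simple factors have rank one.
\end{itemize}

\smallskip
The hypotheses in 1) and 2) are also necessary, so each of them characterizes the functions $\varphi\overline\varphi$ among all $S$-characters. In rank one the hypothesis of 2) always holds, and we recover Serre's theorem. In higher rank we do not know whether every $S$-character satisfies it. Thus we fall short of a complete answer to Serre's question. What we prove is that, on any compact connected Lie group, a counterexample must be a non-negative polynomial which is not a sum of squares in either of these two senses.

Notation and the classical facts that we use are collected in \S\ref{Lie}. The first ingredient is developed in \S\ref{multiples} and the second in \S\ref{class}. They are combined in \S\ref{torus}. Consequences follow in \S\ref{consequences}, and two examples in \S\ref{examples}.

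\section{Compact connected Lie groups}\label{Lie}

The facts recalled here can be found in \cite{B,BtD}. Every compact connected Lie group has a finite cover of the form
\begin{equation}\label{cover}
G=G_1\times\dots\times G_r\times Z,
\end{equation}
with each $G_s$ simple and simply connected and $Z$ a torus. An $S$-character pulls back to an $S$-character of any finite connected cover. All functions in our statements are allowed to live on such a cover, so we assume from now on that $G$ has the form \eqref{cover}.

Let $\TT$ be a maximal torus, $P$ its weight lattice, $\mathfrak t$ the real dual space of $P$, and $W$ the Weyl group, with sign character $\varepsilon$. We fix a $W$-invariant inner product $(\cdot\mid\cdot)$ on $P\otimes\RR$. The simple roots are $\alpha_i$, $i\in I$, with coroots $\check\alpha_i$, reflections $s_i$ and fundamental weights $\omega_i$. The open dominant chamber of $\mathfrak t$ is $C$, and $\rho=\sum\omega_i$. The {\em labels} of a weight $v$ are the integers
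$$
v_i:=\la v,\check\alpha_i\ra,\qquad i\in I,
$$
and $v$ is {\em strictly dominant} if they are all positive.

An element $h=\sum\widehat h(\mu)e^\mu$ of $\CC[P]$ is regarded as a trigonometric polynomial on $\TT$. Its support is $\supp h=\{\mu:\widehat h(\mu)\ne0\}$, its Newton polytope $\Newt h$ is the convex hull of the support, and
$$
\|h\|^2=\int_\TT|h|^2=\sum_\mu|\widehat h(\mu)|^2 .
$$
All Haar measures have mass one.

For $v$ strictly dominant put $A_v=\sum_{w\in W}\varepsilon(w)e^{wv}$. The Weyl denominator is
$$
\Delta:=A_\rho=e^\rho\prod_{\alpha>0}(1-e^{-\alpha}),
$$
and the irreducible characters are the functions $\chi_\lambda=A_{\lambda+\rho}/\Delta$ with $\lambda$ dominant. They are orthonormal on $G$, and for each continuous class function $f$
\begin{equation}\label{weyl}
\int_Gf=\frac1{|W|}\int_\TT f\,|\Delta|^2 .
\end{equation}
By a {\em polynomial class function} we mean a finite complex linear combination of the $\chi_\lambda$. A virtual character is one with integer coefficients. On $\TT$ it belongs to $\ZZ[P]$.

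Let $w_0$ be the longest element of $W$ and put $v^*=-w_0v$. Then $\overline{\chi_\lambda}=\chi_{\lambda^*}$ and $\rho^*=\rho$. The involution $*$ acts as $-1$ on the characters of $Z$ and permutes the simple roots, $\alpha_i^*=\alpha_{i^*}$, so that $(v^*)_i=v_{i^*}$. In the numbering of \cite{B}, the simple types on whose diagram it acts non-trivially are these:
\begin{center}
\smallskip
\begin{tabular}{|c||c|c|}
\hline
type & action of $*$ & $J$\\
\hline
$A_n$, $n\ge2$ & $i\leftrightarrow n+1-i$ & $\{1,\dots,\lfloor n/2\rfloor\}$\\
\hline
$D_n$, $n\ge5$ odd & $n-1\leftrightarrow n$ & $\{n-1\}$\\
\hline
$E_6$ & $1\leftrightarrow6,\quad 3\leftrightarrow5$ & $\{1,3\}$\\
\hline
\end{tabular}
\smallskip
\end{center}
The set $J$ in the last column is a path in the diagram, and it contains one node from each pair $\{i,i^*\}$ with $i\ne i^*$. We call it the {\em half-diagram} of the simple factor. For the other types $J$ is empty.

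We record one elementary fact. If $p\in\CC[P]$ is non-negative on $\TT$ and not identically zero, then
\begin{equation}\label{strict}
|\widehat p(\mu)|<\widehat p(0)\qquad\text{for all }\mu\ne0 .
\end{equation}
Indeed, equality would force $e^\mu$ to be constant on the non-empty open set where $p>0$. In particular, a non-negative element of $\ZZ[P]$ with constant term $1$ is equal to $1$. This is \cite[Proposition 4.6]{Se25}.

\section{Multiples of the Weyl denominator}\label{multiples}

\subsection{One term for each chamber}\

Let $h\in\CC[P]$ be a non-zero multiple of $\Delta$. It is divisible by $1-e^\alpha$ for each root $\alpha$, and so
\begin{equation}\label{lines}
\sum_{n\in\ZZ}\widehat h(\mu+n\alpha)=0\qquad\text{for all }\mu\in P\text{ and all roots }\alpha .
\end{equation}

Call $\eta\in\mathfrak t$ {\em generic} if $\la\mu,\eta\ra\ne0$ for all non-zero $\mu\in P$. Generic elements are dense, and each lies in an open chamber. For generic $\eta$, let $\pi_h(\eta)$ be the unique point of $\supp h$ at which $\la\cdot\,,\eta\ra$ is largest.

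\begin{lemma}\label{distinct}
If the generic elements $\eta$ and $\eta'$ lie in different chambers, then $\pi_h(\eta)\ne\pi_h(\eta')$. In particular $h$ has at least $|W|$ terms.
\end{lemma}

\begin{proof}
Choose a root $\alpha$ with $\la\alpha,\eta\ra>0>\la\alpha,\eta'\ra$, and let $\mu\in\supp h$. By \eqref{lines}, $\mu+n\alpha\in\supp h$ for some $n\ne0$. If $n>0$ then $\mu\ne\pi_h(\eta)$, and if $n<0$ then $\mu\ne\pi_h(\eta')$.
\end{proof}

\subsection{The case of equality}\

No symmetry of $h$ is assumed in the next statement.

\begin{prop}\label{sparse}
A multiple $h$ of $\Delta$ with exactly $|W|$ terms is of the form $h=c\,e^\tau A_v$, with $c\in\CC$, $\tau\in P$ and $v$ strictly dominant.
\end{prop}

\begin{proof}
Choose a generic $\eta_w\in wC$ for each $w\in W$ and put $p_w=\pi_h(\eta_w)$. By Lemma~\ref{distinct} these points are distinct, so they make up the whole support. The same lemma now shows that $\pi_h(\eta)=p_w$ for {\em every} generic $\eta\in wC$. Hence each $p_w$ is a vertex of $\Newt h$, with normal cone the closure of $wC$. The normal fan of $\Newt h$ is therefore the fan of Weyl chambers. If $W'$ is generated by the $s_i$ with $i$ in a subset $I'$ of $I$, then the points $p_u$, $u\in wW'$, are the vertices of a face parallel to the span of the $w\alpha_i$, $i\in I'$.

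Take $I'=\{i\}$. The line through the edge $[p_w,p_{ws_i}]$ contains no other point of the support. By \eqref{lines},
\begin{equation}\label{edges}
p_{ws_i}=p_w-k_{w,i}\,w\alpha_i,\qquad \widehat h(p_{ws_i})=-\widehat h(p_w),
\end{equation}
where $k_{w,i}$ is a positive integer. Clearly $k_{ws_i,i}=k_{w,i}$.

We claim that also $k_{ws_i,j}=k_{w,j}$ for $j\ne i$. Take $I'=\{i,j\}$. The corresponding face is a convex polygon, and two of its sides are parallel to $w\alpha_i$, one of them being $[p_w,p_{ws_i}]$. Measure depth below this side by the linear form that vanishes on $w\alpha_i$ and takes the value $1$ on $w\alpha_j$. The vertices fall into two chains,
$$
p_w,\ p_{ws_j},\ \dots\qquad\text{and}\qquad p_{ws_i},\ p_{ws_is_j},\ \dots,
$$
which lead to the two ends of the opposite side. Along each chain the depth increases strictly. Since $s_i\alpha_j-\alpha_j\in\ZZ\alpha_i$, the second vertices of the chains have depths $k_{w,j}$ and $k_{ws_i,j}$. If these numbers were different, the one of the two vertices with smaller depth would be the only vertex of the polygon at that depth. The line through it parallel to $w\alpha_i$ meets $\Newt h$ only inside the polygon, so it would contain a single point of the support. This contradicts \eqref{lines}, and the claim follows.

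Thus $k_{w,j}=k_j$ does not depend on $w$. Put $v=\sum k_j\omega_j$. Since $ws_jv=wv-k_jw\alpha_j$, equation \eqref{edges} shows that neither $p_w-wv$ nor $\varepsilon(w)\widehat h(p_w)$ depends on $w$. Call them $\tau$ and $c$.
\end{proof}

\section{Sums of squares of class functions}\label{class}

\subsection{The statement}\

\begin{theorem}\label{classThm}
Let $f$ be an $S$-character of $G$. Suppose that $f=\sum_{j=1}^N|g_j|^2$ with polynomial class functions $g_j$. Then $f=|\chi|^2$ for every irreducible character $\chi$ that occurs in one of the $g_j$.
\end{theorem}

The proof is completed in \S\ref{classProof}. Until then we keep the hypotheses of the theorem.

Index the characters by the strictly dominant weights $v=\lambda+\rho$, and write
$$
g_j=\sum_vg_{jv}\,\chi_{v-\rho},\qquad a_{vu}=\sum_jg_{jv}\overline{g_{ju}},\qquad \cV=\{v: a_{vv}>0\}.
$$
Then $a_{vu}=0$ unless $v,u\in\cV$, and $\sum_va_{vv}=\int_Gf=1$. So
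$$
\Pr(E):=\sum_{v\in E}a_{vv},\qquad E\subset\cV,
$$
is a probability measure on $\cV$ giving positive mass to every point. We use the integrality of $f$ through the fact that
\begin{equation}\label{Phi}
\Phi:=f\Delta^2=\sum_{v,u\in\cV}a_{vu}A_vA_{u^*}
=\sum_{v,u\in\cV}\ \sum_{w,w'\in W}\varepsilon(ww')\,a_{vu}\,e^{wv+w'u^*}
\end{equation}
belongs to $\ZZ[P]$.

\subsection{The leading terms}\

\begin{lemma}\label{leading}
The weight $\nu=v+v^*$ is the same for all $v\in\cV$, and
\begin{equation}\label{pone}
\sum_{v,u\in\cV}a_{vu}\,e^{v-u}=1 .
\end{equation}
\end{lemma}

\begin{proof}
Choose a $*$-invariant real linear form $\ell$ on $P$ which is positive on the simple roots and injective on the finite set $\{v+v^*:v\in\cV\}$. Any sufficiently general $*$-invariant form near the sum of the positive coroots will do. Let $\cV_0$ be the subset of $\cV$ on which $\ell$ is largest. Since $2\ell(v)=\ell(v+v^*)$, the weight $v+v^*$ has a single value $\nu$ on $\cV_0$.

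We have $\ell(wv)<\ell(v)$ for $w\ne1$. So the part of \eqref{Phi} on which $\ell$ takes the value $\ell(\nu)$ is
$$
\sum_{v,u\in\cV_0}a_{vu}e^{v+u^*}=e^\nu p,\qquad
p:=\sum_{v,u\in\cV_0}a_{vu}e^{v-u}=\sum_j\Big|\sum_{v\in\cV_0}g_{jv}e^v\Big|^2 .
$$
Thus $p\in\ZZ[P]$ and $p\ge0$. Its constant term $\Pr(\cV_0)$ is a positive integer, hence equal to $1$. Therefore $\cV_0=\cV$, and $p=1$ by \eqref{strict}.
\end{proof}

Suppose for a moment that $G$ is semisimple and $w_0=-1$. Then $\cV$ is a single point and the theorem is already proved. In general the lemma fixes the sums $v_i+v_{i^*}=\nu_i$, and we still have to control the differences $v_i-v_{i^*}$.

\subsection{Path lemma}\

For $i\in I$ put
$$
m_i=m_{i^*}:=\min_{v\in\cV}\ \min(v_i,v_{i^*})\ \ge1 .
$$
Let $\Gamma=(j_1,\dots,j_l)$ be a sequence of consecutive nodes in the half-diagram of a simple factor. We attach to it the weight $\beta_\Gamma=\sum_{j\in\Gamma}m_j\alpha_j$ and the two events
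\begin{align*}
E_\Gamma&=\{v\in\cV:\ v_{j_t}=m_{j_t}\text{ for odd }t,\quad v_{j_t^*}=m_{j_t}\text{ for even }t\},\\
E'_\Gamma&=\{v\in\cV:\ v_{j_t^*}=m_{j_t}\text{ for odd }t,\quad v_{j_t}=m_{j_t}\text{ for even }t\}.
\end{align*}

\begin{lemma}\label{path}
The coefficient of $e^{\nu-\beta_\Gamma}$ in $\Phi$ is $(-1)^l\big(\Pr(E_\Gamma)+\Pr(E'_\Gamma)\big)$. In particular $\Pr(E_\Gamma)+\Pr(E'_\Gamma)$ is an integer.
\end{lemma}

\begin{proof}
Let $y$ be strictly dominant and let $w=s_{i_1}\cdots s_{i_q}$ be a reduced word. Then
\begin{equation}\label{word}
y-wy=\sum_{t=1}^qc_t\,\alpha_{i_t},\qquad c_t=\la s_{i_{t+1}}\cdots s_{i_q}y,\ \check\alpha_{i_t}\ra>0 .
\end{equation}
We call $c_t$ the contribution of the $t$-th letter. If this letter is the rightmost occurrence of $s_i$, then
$$
c_t=y_i-\sum_{t'>t}c_{t'}\la\alpha_{i_{t'}},\check\alpha_i\ra\ \ge\ y_i ,
$$
with equality exactly when no letter to its right belongs to a node adjacent to $i$.

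Now consider a term of \eqref{Phi} with $wv+w'u^*=\nu-\beta_\Gamma$. Fix reduced words for $w$ and $w'$, and apply \eqref{word} to $(w,v)$ and to $(w',u^*)$. Let $b_i$ be the total contribution of all letters $s_i$ in the two words, and put $\delta=v-u$. By Lemma~\ref{leading} we have $v+u^*=\nu+\delta$ and $\delta^*=-\delta$. Hence
\begin{equation}\label{delta}
\delta=\sum_ib_i\alpha_i-\beta_\Gamma .
\end{equation}
The relation $\delta+\delta^*=0$ says that $b_j+b_{j^*}=m_j$ for $j\in\Gamma$, and that $b_i=0$ for $i\notin\Gamma\cup\Gamma^*$.

The labels of $v$ and of $u^*$ at $j$ and at $j^*$ are all at least $m_j$. The rightmost occurrence of $s_j$ or of $s_{j^*}$ in either word therefore contributes at least $m_j$ by itself. We conclude the following.
\begin{itemize}
\item For each $j\in\Gamma$, the two words together contain exactly one letter from $\{s_j,s_{j^*}\}$. They contain no other letters.
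\item The label at the node of this letter is $m_j$. Here we mean the label of $v$ if the letter is in $w$, and of $u^*$ if it is in $w'$.
\item Neither word contains letters belonging to two adjacent nodes.
\end{itemize}

Let $\Gamma'$ be the set of $j\in\Gamma$ for which the letter is $s_{j^*}$. By \eqref{delta},
$$
\delta=\sum_{j\in\Gamma'}m_j(\alpha_{j^*}-\alpha_j).
$$
Let $j\in\Gamma'$. If $s_{j^*}$ occurs in $w$, then $v_{j^*}=m_j\le u_{j^*}$, so $\delta_{j^*}\le0$. If it occurs in $w'$, then $u_j=m_j\le v_j$, so $\delta_j\ge0$. Since $\delta_j=-\delta_{j^*}$, in both cases $\delta_{j^*}\le0\le\delta_j$. Consequently
$$
(\delta\mid\delta)=\sum_{j\in\Gamma'}m_j\big((\delta\mid\alpha_{j^*})-(\delta\mid\alpha_j)\big)\le0 .
$$
Thus $\delta=0$, which means that $v=u$ and that $\Gamma'$ is empty.

The letters are therefore $s_{j_1},\dots,s_{j_l}$, and by the third point they lie alternately in $w$ and in $w'$. By the second point, $v\in E_\Gamma$ if $s_{j_1}$ is in $w$, and $v\in E'_\Gamma$ if it is in $w'$. Conversely, each $v\in E_\Gamma$ and each $v\in E_\Gamma'$ gives in this way one term with exponent $\nu-\beta_\Gamma$. Its coefficient is $(-1)^la_{vv}$.
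\end{proof}

\subsection{Demonstration of Theorem~\ref{classThm}}\label{classProof}\

\begin{proof}
Fix a simple factor $G_s$, with half-diagram $J$. If $i=i^*$, then $v_i=\nu_i/2$ for all $v\in\cV$. Call $j\in J$ {\em balanced} if $2m_j=\nu_j$. In that case $v_j=v_{j^*}=m_j$ for all $v\in\cV$.

Suppose that $j$ is not balanced, and apply Lemma~\ref{path} to $\Gamma=(j)$. The events $\{v_j=m_j\}$ and $\{v_{j^*}=m_j\}$ are disjoint, and one of them is non-empty by the definition of $m_j$. The sum of their probabilities is an integer, so it is $1$. Hence every $v\in\cV$ lies in exactly one of them, and we put $\sigma_j(v)=1$ or $\sigma_j(v)=-1$ accordingly. The labels of $v$ on $G_s$ are determined by these signs, and reversing all the signs has the effect of $*$.

Next let $\Gamma=(j_1,\dots,j_l)$ be a path in $J$, with $l\ge2$, whose two ends are not balanced and whose other nodes are balanced. The events $E_\Gamma$ and $E'_\Gamma$ are disjoint, and their union is
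$$
\{v\in\cV:\ \sigma_{j_1}(v)\,\sigma_{j_l}(v)=(-1)^{l-1}\}.
$$
By Lemma~\ref{path} this event has probability $0$ or $1$. So $\sigma_{j_1}\sigma_{j_l}$ is constant on $\cV$. Since $J$ is a path, the signs of any two elements of $\cV$ either all agree or are all opposite.

It follows that there is a dominant weight $\lambda_s$ of $G_s$ such that, for every $v\in\cV$, the $G_s$-component of $v-\rho$ is $\lambda_s$ or $\lambda_s^*$. Let $\varphi_s$ be the irreducible character of $G_s$ with highest weight $\lambda_s$. For $v,u\in\cV$, the function $\chi_{v-\rho}\overline{\chi_{u-\rho}}$ is a product of one factor for each $G_s$ and one for $Z$. The factor for $Z$ is the $Z$-component of $e^{v-u}$. The factor for $G_s$ is $|\varphi_s|^2$ if the $G_s$-component of $v-u$ is zero. Otherwise it is $\varphi_s^2$ or $\overline{\varphi_s}^{\,2}$, according as that component is $\lambda_s-\lambda_s^*$ or its negative. Thus
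$$
\chi_{v-\rho}\overline{\chi_{u-\rho}}=\Psi_{v-u}
$$
depends only on $v-u$. Using \eqref{pone} we obtain
$$
f=\sum_\delta\Big(\sum_{v-u=\delta}a_{vu}\Big)\Psi_\delta=\Psi_0 ,
$$
and $\Psi_0=|\chi_{v-\rho}|^2$ for every $v\in\cV$.
\end{proof}

\section{Factorization on the maximal torus}\label{torus}

We now allow squares of functions which are not $W$-invariant. For $0\ne h\in\CC[P]$ and generic $\eta$, put $\deg_\eta h=\max\{\la\mu,\eta\ra:\mu\in\supp h\}$. The coefficient of $h$ at the point where this maximum is attained is its {\em $\eta$-leading coefficient}. Under multiplication, degrees add and leading coefficients multiply.

\subsection{An inequality for the mean}\

Integrality plays no part in the following proposition.

\begin{prop}\label{inequality}
Let $f$ be a polynomial class function such that $f=\sum_{j=1}^N|r_j|^2$ on $\TT$, with $N\ge1$ and non-zero $r_j\in\CC[P]$. Suppose that for some generic $\xi$
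\begin{equation}\label{degree}
\deg_{w\xi}|r_j|^2\le\deg_\xi f\qquad\text{for all }j\text{ and all }w\in W .
\end{equation}
Let $b$ be the $\xi$-leading coefficient of $f$. Then
$$
\int_Gf\ \ge\ |b| .
$$
If equality holds, then each $r_j$ is of the form $c_je^{\tau_j}\chi_{\lambda_j}$.
\end{prop}

\begin{proof}
Put $F=f|\Delta|^2$ and $h_j=r_j\Delta$, so that $F=\sum|h_j|^2$. The leading coefficients of $|\Delta|^2$ are $\pm1$ and $F$ is $W$-invariant. Hence the $w\xi$-leading coefficient of $F$ has absolute value $|b|$ for every $w$. By \eqref{degree} we have $\deg_{w\xi}|h_j|^2\le\deg_{w\xi}F$. So this coefficient is the sum of the $w\xi$-leading coefficients of those $|h_j|^2$ for which the degrees are equal. The $w\xi$-leading coefficient of $|h_j|^2$ is $x_{jw}\overline{y_{jw}}$, where
$$
x_{jw}=\widehat{h_j}\big(\pi_{h_j}(w\xi)\big),\qquad y_{jw}=\widehat{h_j}\big(\pi_{h_j}(-w\xi)\big).
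$$
Therefore
$$
|b|\le\tfrac12\sum_j\big(|x_{jw}|^2+|y_{jw}|^2\big)\qquad\text{for each }w\in W.
$$

The points $w\xi$ lie in distinct chambers, and so do the points $-w\xi$. Lemma~\ref{distinct} gives
\begin{equation}\label{bessel}
\sum_w|x_{jw}|^2\le\|h_j\|^2,\qquad \sum_w|y_{jw}|^2\le\|h_j\|^2 .
\end{equation}
Summing over $w$ and using \eqref{weyl}, we find
$$
|W|\,|b|\le\sum_j\|h_j\|^2=\int_\TT F=|W|\int_Gf .
$$
If equality holds here, it holds in \eqref{bessel} for every $j$, so each $h_j$ has exactly $|W|$ terms. By Prop.~\ref{sparse}, $h_j=c_je^{\tau_j}A_{\lambda_j+\rho}$. It remains to divide by $\Delta$.
\end{proof}

\subsection{The characterization}\

\begin{theorem}\label{torusThm}
For an $S$-character $f$ of a compact connected Lie group the following are equivalent, all functions being taken on a finite connected cover.
\begin{itemize}
\item[(a)] $f=\varphi\overline\varphi$ for an irreducible character $\varphi$.
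\item[(b)] $f$ is a finite sum of Hermitian squares of polynomial class functions.
\item[(c)] On a maximal torus $f=\sum_j|r_j|^2$, with finitely many trigonometric polynomials $r_j$ such that $\Newt|r_j|^2\subset\Newt f$.
\end{itemize}
\end{theorem}

\begin{proof}
If (a) holds, then (c) holds with the single function $r_1=\varphi$.

Assume (c). Then \eqref{degree} holds for every generic $\xi$. The leading coefficient $b$ is a non-zero integer and the mean is $1$, so we are in the case of equality of Prop.~\ref{inequality}. Hence $f=\sum_j|c_j\chi_{\lambda_j}|^2$ on $\TT$, and therefore on $G$. This is (b).

Finally, (b) implies (a) by Thm.~\ref{classThm}.
\end{proof}

\begin{remark}
The proof uses less than (c). It is enough that \eqref{degree} hold for one generic $\xi$. A single Hermitian square satisfies (c) automatically. For $G=\SU(2)$ the Fej\'er--Riesz theorem provides such a square, so \cite[Proposition 4.7]{Se25} is a special case of the theorem.
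\end{remark}

\begin{remark}
No condition on degrees is needed if the $r_j$ have integer coefficients. By Lemma~\ref{distinct}, each non-zero $r_j$ then has $\|r_j\Delta\|^2\ge|W|$. These numbers add up to $|W|$, so there is only one square.
\end{remark}

\section{Consequences}\label{consequences}

\subsection{Zeros of finite order}\

\begin{coro}\label{zeros}
An $S$-character $f\ne1$ which satisfies {\rm(b)} or {\rm(c)} vanishes at an element of finite order. The order can be chosen to be a power of a prime.
\end{coro}

\begin{proof}
We have $f=\varphi\overline\varphi$, and $\varphi$ has degree greater than $1$ because $f\ne1$. An irreducible character of degree greater than $1$ of a compact Lie group has a zero of finite order, by a theorem of Serre. For a connected group it has one of prime power order, by a theorem of Deligne. See \cite[Th\'eor\`emes 2.16 and 3.2, and the remark ending \S3]{Se25}. The image of such a zero under the covering map is the required element.
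\end{proof}

\subsection{Simple factors of rank one}\

The results of this subsection have no sum of squares hypothesis. Say that a group is {\em rigid} if Serre's question has a positive answer for it.

\begin{lemma}\label{extreme}
Let $G$ be rigid and let $\varphi$ be an irreducible character. If $c$ is a real virtual character with $|c|\le|\varphi|^2$ everywhere, then $c=0$ or $c=\pm|\varphi|^2$.
\end{lemma}

\begin{proof}
The virtual characters $|\varphi|^2+c$ and $|\varphi|^2-c$ are non-negative, and their means are non-negative integers with sum $2$. If one of the means is $0$, then $c=\pm|\varphi|^2$. Otherwise both are $S$-characters, say $|\varphi_+|^2$ and $|\varphi_-|^2$, and
$$
|\varphi|^2=\tfrac12|\varphi_+|^2+\tfrac12|\varphi_-|^2 .
$$
Thm.~\ref{classThm} gives $|\varphi_+|^2=|\varphi_-|^2=|\varphi|^2$, that is, $c=0$.
\end{proof}

\begin{theorem}\label{productThm}
If $G$ is rigid, so is $G\times\SU(2)$. Every compact connected Lie group whose simple factors have rank one is rigid.
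\end{theorem}

\begin{proof}
Let $f$ be an $S$-character of $G\times\SU(2)$, and let $y^{\pm1}$ be the eigenvalues of an element of $\SU(2)$. Write
$$
F(x,y):=f(x,y)\,(2-y^2-y^{-2})=\sum_{|k|\le K}c_k(x)\,y^k,\qquad c_K\ne0 .
$$
The $c_k=c_{-k}$ are real virtual characters of $G$, and $K\ge2$. By \eqref{weyl}, $c_0/2$ is the integral of $f$ over $\SU(2)$. It is an $S$-character of $G$, so $c_0=2|\varphi|^2$ with $\varphi$ irreducible.

The average of $F(x,\cdot)$ over the solutions of $y^K=\pm1$ is $c_0\pm2c_K$. Hence $|c_K|\le|\varphi|^2$, and Lemma~\ref{extreme} gives $c_K=-\epsilon|\varphi|^2$ with $\epsilon=\pm1$. The average over the solutions of $y^K=\epsilon$ is then zero. So the non-negative function $F(x,\cdot)$ has a double zero at each of these $K$ points, which forces
$$
F=|\varphi|^2\big(2-\epsilon(y^K+y^{-K})\big).
$$
Since $F$ vanishes at $y=\pm1$, we must have $\epsilon=1$ and $K$ even. Therefore
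$$
f=|\varphi|^2\left(\frac{y^{K/2}-y^{-K/2}}{y-y^{-1}}\right)^2,
$$
which is of the required form.

By induction $\SU(2)^r$ is rigid. Now let $f=\sum_\kappa c_\kappa(x)e^\kappa$ be an $S$-character of $\SU(2)^r\times Z$, where $\kappa$ runs over characters of the torus $Z$. The $c_\kappa$ are real, as are all virtual characters of $\SU(2)^r$, and $c_0=|\varphi|^2$ by rigidity. For $\kappa\ne0$ we have $|c_\kappa|\le|\varphi|^2$, and by \eqref{strict} the inequality is strict wherever $\varphi\ne0$. Lemma~\ref{extreme} gives $c_\kappa=0$.
\end{proof}

\section{Examples: $A_4$ and $G_2$}\label{examples}

\subsection{A path of length two in $A_4$}\

Let $G=\SU(5)$, and let $\chi$ and $\chi'$ have highest weights $\omega_1+\omega_2$ and $\omega_1+\omega_3$. Their degrees are $40$ and $45$. For $0<t<1$ the function
$$
f_t=t\,|\chi|^2+(1-t)\,|\chi'|^2
$$
is non-negative of mean one. Here $\cV$ consists of the weights with labels $(2,2,1,1)$ and $(2,1,2,1)$, and both give $\nu=(3,3,3,3)$. Thus the conclusions of Lemma~\ref{leading} hold for every $t$.

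The half-diagram is $\{1,2\}$, with $m_1=m_2=1$. The computation in Lemma~\ref{path} gives the following coefficients of $f_t\Delta^2$:
\begin{center}
\smallskip
\begin{tabular}{|c||c|c|c|c|}
\hline
exponent & $\nu$ & $\nu-\alpha_1$ & $\nu-\alpha_2$ & $\nu-\alpha_1-\alpha_2$\\
\hline
coefficient & $1$ & $-1$ & $-1$ & $1-t$\\
\hline
\end{tabular}
\smallskip
\end{center}
The paths with one node do not see $t$. It is the path $(1,2)$ which shows that $f_t$ is never a virtual character.

\subsection{A positive function on $G_2$ which is not a sum of invariant squares}\

Let $G$ be of type $G_2$, and let $X$ and $Y$ be its fundamental characters, of degrees $7$ and $14$. Choose short roots $\beta,\gamma$ such that $\beta+\gamma$ is also short. On $\TT$,
$$
X+2=|1+e^\beta+e^{\beta+\gamma}|^2 .
$$
So $X+2$ is non-negative on $G$ and has a factorization as in (c). It has none as in (b). Indeed, $X$ and $Y$ are real-valued and algebraically independent, and they generate the ring of polynomial class functions. A function as in (b) is therefore a polynomial in $X,Y$ which is non-negative on all of $\RR^2$.

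Consider a function
$$
f=\sigma_0+(X+2)\,\sigma_1 ,
$$
where $\sigma_0$ and $\sigma_1$ are sums of squares of real polynomials in $X,Y$. Each non-zero summand, of the form $d^2$ or $(X+2)d^2$, is a Hermitian square on $\TT$ with positive leading coefficients. No leading terms can cancel, so $f$ has a factorization as in (c).

Suppose that $f$ is an $S$-character. By the case of equality in Prop.~\ref{inequality}, each summand is a constant multiple of the square of an irreducible character. This is impossible for a non-zero summand $(X+2)d^2$, in which the irreducible polynomial $X+2$ occurs to an odd power. Hence $\sigma_1=0$, and $f$ is the square of an irreducible character by Thm.~\ref{classThm}.

In particular, the positive definite integral quadratic form
$$
d\longmapsto\int_G(X+2)\,d^2
$$
on the lattice of virtual characters of $G_2$ does not represent $1$. Its minimum is $2$, attained at $d=1$.

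\end{document}
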